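\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=7em]{geometry}
\usepackage{amsmath,amssymb,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Bh}{\widehat{B}}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\LL}{LL}

\begin{document}
\title[Dual braid monoids]{Dual braid monoids\\ for crystallographic complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

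\begin{abstract}
Bessis described the braid groups of finite well-generated complex reflection groups by lattices of noncrossing partitions. We build such a theory for thirteen of the fifteen exceptional crystallographic complex reflection groups whose linear part is not a Coxeter group. Although these reflection groups are infinite, the lattices are finite. Each braid group is the quotient of a Garside group by a central power of its Garside element. It therefore has a presentation that becomes one for the reflection group upon adding order relations, and it has solvable word and conjugacy problems. The Garside element lifts a Coxeter element, which violates Steinberg's fixed point theorem. The proof of the lattice property uses no case analysis.
\end{abstract}

\maketitle

\section{Introduction}
We study the braid groups of \emph{crystallographic complex reflection groups}, the discrete groups $W$ of affine isometries of $V=\CC^n$ that are generated by reflections and have compact orbit space. Popov~\cite{Popov} classified them. Such a group is \emph{genuine} if its linear part is not a Coxeter group. Fifteen irreducible genuine groups have an exceptional linear part. Two of them, $[G_{12}]^*$ and $[G_{31}]^*$, do not split over their translation lattices.

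The \emph{braid group} $B(W)$ is the fundamental group of the space of regular orbits. Malle~\cite{Malle} gave presentations of the genuine groups and conjectured a \emph{braid theorem}: deleting order relations from a presentation of $W$ by reflections should leave a presentation of $B(W)$. He proved this for most of the infinite series. Puente and Shepler~\cite{Puente,PS} then found that Steinberg's theorem can fail, so that a point on no reflecting hyperplane need not be regular. For the infinite families that satisfy Steinberg's theorem, the braid theorem is due to Malle, Puente, and Dal Martello~\cite{DalMartello}, who raises the problem for the exceptional groups. See~\cite{KTY} for rank two.

For finite groups, Bessis~\cite{BessisDual,Bessis} obtained much more than presentations. The factorizations of a Coxeter element into reflections form a lattice, and this makes the braid group a Garside group. His proof of the lattice property depends on a computer check of the exceptional cases. For affine Weyl groups the analogous poset is infinite and usually not a lattice~\cite{McCammond}. We show that the exceptional crystallographic groups behave like the finite ones.

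\begin{theorem}\label{main}
Let $W$ be an irreducible genuine crystallographic reflection group on\/ $\CC^n$ with exceptional linear part, other than the split groups $[G_{12}]$ and $[G_{31}]$. There is a finite Hurwitz orbit $\HH$ of $(n+1)$-tuples of reflections generating $W$, with common product $c$, such that the following hold.
\begin{itemize}
\item[(1)] The element $c$ has finite order $h\geq 2$. It fixes exactly one point, and this point lies on no reflecting hyperplane.
\item[(2)] Take a generator $\mathbf a$ for each reflection $a$ occurring in $\HH$, and a relation $\mathbf a\mathbf b=\mathbf b\mathbf a'$, with $a'=b^{-1}ab$, whenever $a,b$ are consecutive entries of a tuple in $\HH$. The resulting monoid is a Garside monoid. Its Garside element $\delta$ is the product of any tuple in $\HH$.
\item[(3)] Adding the relation $\delta^h=1$ gives a group presentation of $B(W)$. Adding also the relations $\mathbf a^{\operatorname{ord}(a)}=1$ gives a presentation of\/ $W$.
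\item[(4)] The group $B(W)$ is biautomatic, so its word and conjugacy problems are solvable. It has an element of order $h$, and its finite subgroups are cyclic.
\end{itemize}
\end{theorem}

The only input that depends on the classification is the theorem of Rains~\cite{Rains} identifying $V/W$ with a weighted projective space. We prove Theorem~\ref{main} whenever the weights satisfy one numerical condition, see Theorem~\ref{general}. The two excluded groups fail this condition, and we prove nothing about their braid groups. Our presentations are of dual type; we do not compare them with Malle's diagrams.

We follow Looijenga~\cite{Looijenga} and Bessis~\cite{Bessis} in using a Lyashko--Looijenga map. The new step is the proof of the lattice property, which compares two local braid groups by forgetting hyperplanes. The next two examples are justified in Remark~\ref{examples}.

\begin{example}
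For $W=[G_{12}]^*$ we have $h=8$ and $|\HH|=128$. The monoid has $32$ generators, and its lattice of simple elements has $66$ elements.
\end{example}

\begin{example}
The conclusions of Theorem~\ref{main} also hold for $[G(r,r,3)]$ with $r=3,4,6$, and here $h=r$. The counterexamples to Steinberg's theorem given for these groups in~\cite[Table~2]{PS} generate conjugates of $\langle c\rangle$.
\end{example}

\subsection*{Outline}
Section~\ref{setup} introduces the cone over $V/W$ and its local braid groups. The numerical condition is stated and checked in Section~\ref{which}. We construct $c$ and $\HH$ in Section~\ref{coxeter} and prove the lattice property in Section~\ref{latticesection}. The main theorem follows in Section~\ref{braidtheorem}.

\section{Crystallographic reflection groups}\label{setup}

Throughout, $W$ is an irreducible crystallographic reflection group on $V=\CC^n$ with $n\geq2$, and $N=n+1$.

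\subsection*{Flats}
A \emph{mirror} is a reflecting hyperplane of $W$, and a \emph{flat} is a nonempty intersection of mirrors; we count $V$ as a flat. Let $L(v)$ be the smallest flat containing a point $v$. For a flat $L$, let $W_L$ be the group generated by the reflections whose mirrors contain $L$. It is finite, with fixed set $L$. Note that if several flats have linearly independent normal spaces, then they have a common point.

\subsection*{Braid groups}
Let $V^\circ$ be the complement of the mirrors. The nonregular points of $V^\circ$ have complex codimension at least $2$. Hence $B(W)$ is the orbifold fundamental group of $V^\circ/W$, an extension of $W$ by $\pi_1(V^\circ)$. For a flat $L$, the braid group of the finite group $W_L$ is $B(W_L)=\pi_1(V_L^\circ/W_L)$, where $V_L^\circ$ is the complement of the mirrors containing $L$.

\subsection*{The orbit space}
Bernstein and Schwarzman~\cite{BS} conjectured the following theorem. It covers split and nonsplit groups alike.

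\begin{theorem}[Rains~\cite{Rains}]
The orbit space $X=V/W$ is a weighted projective space $\PP(w_0,\ldots,w_n)$.
\end{theorem}

We normalize so that any $n$ of the weights are coprime, and we set $h=\max w_i$. Let $\CC^*$ act on $M=\CC^N$ with these weights, so that $X=(M\setminus0)/\CC^*$. The \emph{discriminant} $\Delta\in\CC[M]$ is the reduced weighted homogeneous equation of the image of the mirrors. For $U\subset M$, write $U^\circ=U\setminus\{\Delta=0\}$. The next lemma says that Steinberg's theorem always holds on a $\CC^*$-bundle over $V$ (compare~\cite[Section~2.1]{Rains}).

\begin{lemma}\label{bundle}
There is a $W$-equivariant holomorphic principal\/ $\CC^*$-bundle $E\to V$ with a $\CC^*$-equivariant isomorphism $E/W\cong M\setminus0$ over $X$. The stabilizer in $W$ of a point of $E$ above $v$ is $W_{L(v)}$.
\end{lemma}

\begin{proof}
Let $A$ be the quotient of $V$ by the translations in $W$, so that $X=A/G$ with $G=\Lin(W)$. The action of $\CC^*$ is free over an open set $X'\subset X$ whose complement has codimension at least $2$. The pullback of $\mathcal O_{X'}(1)$ therefore extends to a $G$-linearized line bundle $\mathcal L$ on $A$. It is ample, and $\bigoplus_k H^0(A,\mathcal L^k)^G=\CC[M]$. So $M\setminus0$ is the quotient by $G$ of the complement of the zero section in $\mathcal L^{-1}$. Let $E$ be the pullback of this complement to $V$.

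Every mirror meets the preimage of $X'$, so every reflection acts trivially on the fibers above its mirror. Thus the stabilizer of a point above $v$ contains $W_{L(v)}$. Since $E/W$ is smooth, the stabilizer is generated by reflections, by the Shephard--Todd theorem.
\end{proof}

Suppose $p\in M\setminus 0$ is the image of a point above $v$. Put $L=L(v)$ and $\rk(p)=\codim L$. By the lemma, $p$ has arbitrarily small \emph{standard neighborhoods}
$$
O=\big((\text{ball about }v)/W_L\big)\times(\text{disc}),
$$
in which $\Delta$ is a unit times the discriminant of $W_L$. The discriminant of an essential finite reflection group of rank $k$ is the determinant of the $k\times k$ matrix obtained by applying the basic invariant vector fields to the basic invariants~\cite[Chapter~6]{OT}. These vector fields vanish at the origin. Hence
\begin{equation}\label{mult}
\mult_p\Delta\geq\rk(p).
\end{equation}

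\subsection*{Local groups}
Let $\Bh=\pi_1(M^\circ)$. The part $E^\circ$ of $E$ above $V^\circ$ is a $W$-covering of $M^\circ$, so a lift of the base point gives a surjection $\Bh\to W$, written $g\mapsto\bar g$. Since $E^\circ\to V^\circ$ is a $\CC^*$-bundle,
\begin{equation}\label{central}
B(W)=\Bh/\langle\tau\rangle,
\end{equation}
where $\tau$ is the central element traced by an orbit of the unit circle. Let $\ell\colon\Bh\to\ZZ$ be the winding number of $\Delta$.

For a flat $L$, the preimage of $W_L$ in $\Bh$ is $\pi_1(E^\circ/W_L)$. Projecting to $V$ and forgetting the mirrors that do not contain $L$ defines a homomorphism
$$
\rho_L\colon\{g\in\Bh:\bar g\in W_L\}\longrightarrow B(W_L).
$$
Now join the base point to a standard neighborhood $O$ of $p$ by a path in $M^\circ$. We call the image of $\pi_1(O^\circ)$ in $\Bh$ the \emph{local group} at $p$ along this path. The lift of the path ends near a point above some $v\in V$, and we call $L=L(v)$ the \emph{flat} of the local group. The composite $\pi_1(O^\circ)\to B(W_L)$ is an isomorphism. In particular, \emph{$\rho_L$ maps the local group isomorphically onto $B(W_L)$.}

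\section{Which groups have minimal discriminant?}\label{which}

Write points of $M$ as $(u,y)$, where $u$ is a coordinate of weight $h$ and $y\in Y=\CC^n$. Let $o\in X$ be the image of $(1,0)$, and let $D_y=\{u\in\CC:\Delta(u,y)\neq0\}$. Suppose $y\neq0$ and $D_y$ is nonempty. The map $u\mapsto(u,y)$ lifts to a multivalued holomorphic map $\widetilde F_y\colon D_y\to E^\circ$ with monodromy in $W$. Let $F_y$ be its projection to $V$. The image of $(u,y)$ in $X$ has a limit at each puncture of $D_y$, equal to $o$ at $u=\infty$. So each branch of $F_y$ stays bounded when continued around a puncture.

\begin{lemma}\label{liouville}
A multivalued holomorphic map $F$ from a finitely punctured sphere to a Hermitian vector space is constant if its monodromy is unitary and it is bounded near the punctures.
\end{lemma}

\begin{proof}
The function $|F|^2$ is single-valued, bounded and subharmonic, hence constant. Its Laplacian is $4|F'|^2$.
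\end{proof}

\begin{prop}\label{monic}
We have $\deg\Delta\geq Nh$. If equality holds, then $\Delta$ is, up to a scalar, monic of degree $N$ in $u$.
\end{prop}

\begin{proof}
It suffices to show that $\Delta$ has degree at least $N$ in $u$. Suppose not. For general $y$, the monodromy group of $F_y$ is then generated by at most $n$ reflections. If their roots are independent, they have a common fixed point, and $F_y$ is constant by Lemma~\ref{liouville}. Otherwise their roots span a proper subspace $U$, and $F_y$ is constant modulo $U$. In both cases the image of $F_y$ lies in $v+U$, where $v$ lies above $o$ and $U$ is a proper subspace spanned by roots, possibly zero. There are countably many such affine subspaces. Their images cannot cover a dense open subset of $X$, but the images of the $F_y$ do.
\end{proof}

\begin{definition}
We say that $W$ has \emph{minimal discriminant} if $\deg\Delta=Nh$.
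\end{definition}

The weights in Table~\ref{table} come from~\cite[Section~4]{Rains}, normalized as above; see also~\cite{KRR} for $[G_{12}]^*$. The last column is computed by Lemma~\ref{transitive}.

\begin{table}[ht]
\caption{Groups with minimal discriminant}\label{table}
\centering
\begin{tabular}{lclcr}
\toprule
Group $W$ & $n$ & weights & $\deg\Delta$ & $|\HH|$\\
\midrule
$[G_4]$ & 2 & $1,1,2$ & 6 & 24\\
$[G_5]$, $[G_8]$ & 2 & $1,2,3$ & 9 & 27\\
$[G_{12}]^*$ & 2 & $1,3,8$ & 24 & 128\\
$[G_{24}]$ & 3 & $1,2,4,7$ & 28 & 1029\\
$[G_{25}]$ & 3 & $1,2,2,3$ & 12 & 162\\
$[G_{26}]$, one lattice & 3 & $1,2,3,4$ & 16 & 256\\
$[G_{26}]$, other lattice & 3 & $1,3,4,6$ & 24 & 432\\
$[G_{29}]$ & 4 & $1,2,4,5,8$ & 40 & 12288\\
$[G_{31}]^*$ & 4 & $1,4,5,8,12$ & 60 & 15552\\
$[G_{32}]$ & 4 & $2,3,4,5,6$ & 30 & 1296\\
$[G_{33}]$ & 5 & $1,1,3,3,4,6$ & 36 & 155520\\
$[G_{34}]$ & 6 & $1,3,4,6,7,9,12$ & 84 & 3317760\\
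\midrule
$[G(3,3,3)]$ & 3 & $1,1,1,3$ & 12 & 648\\
$[G(4,4,3)]$ & 3 & $1,1,2,4$ & 16 & 768\\
$[G(6,6,3)]$ & 3 & $1,2,3,6$ & 24 & 864\\
\bottomrule
\end{tabular}
\end{table}

\begin{prop}\label{list}
The groups in Table~\ref{table} have minimal discriminant.
\end{prop}

\begin{proof}
We check the column $\deg\Delta$. Let $H$ run over the images of the mirrors in the torus $A$ of Lemma~\ref{bundle}, and let $e_H$ be the order of the group fixing the mirror. The divisor $\sum e_HH$ has class $(\deg\Delta)\mathcal L$. By the ramification formula, $\sum(e_H-1)H$ has class $(\sum w_i)\mathcal L$. Thus
$$
\frac{\deg\Delta}{\sum w_i}=\frac{\sum e_H\operatorname{vol}(H)}{\sum(e_H-1)\operatorname{vol}(H)}.
$$
Every mirror has order $3$ for $G_4$, $G_5$, $G_{25}$ and $G_{32}$, so the ratio is $3/2$. For the other groups, apart from $G_8$ and $G_{26}$, every mirror has order $2$, so the ratio is $2$.

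The remaining groups are split. Let $s$ be a linear reflection with eigenvalue $\zeta$, and let $\Lambda_s$ be the lattice of translations along its root line, of covolume $\nu_s$. The mirrors of reflections with linear part $s$ meet this line in $(1-\zeta)^{-1}\Lambda_s$. Their total volume in $A$ is proportional to $|1-\zeta|^2/\nu_s$. For $G_8$, the mirrors of orders $4$ and $2$ therefore have equal total volume, and the ratio is $6/4$.

The group $G_{26}$ has $12$ mirrors of order $3$ and $9$ of order $2$, and each kind forms one orbit. Choose $s$ of order $3$ and $t$ of order $2$ generating $G(3,1,2)$. The maps $1-s\colon\Lambda_t\to\Lambda_s$ and $1-t\colon\Lambda_s\to\Lambda_t$ scale area by $3/2$ and $2$. Hence $3\nu_t/2\nu_s$ and $2\nu_s/\nu_t$ are integers, and $\nu_s/\nu_t$ is $1/2$ or $3/2$. The ratio is accordingly $8/5$ or $12/7$. Since $\deg\Delta$ is an integer, it is $16$ when $\sum w_i=10$ and $24$ when $\sum w_i=14$.
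\end{proof}

\section{Coxeter elements and their factorizations}\label{coxeter}

From now on $W$ has minimal discriminant. After a graded change of the coordinate $u$,
$$
\Delta=u^N+\alpha_2(y)u^{N-2}+\cdots+\alpha_N(y),\qquad\deg\alpha_j=jh.
$$
The \emph{Lyashko--Looijenga map} is $\LL=(\alpha_2,\ldots,\alpha_N)\colon Y\to\CC^n$. We regard $\LL(y)$ as the multiset of roots of $\Delta(\cdot,y)$, and we call $y$ \emph{generic} if these roots are distinct.

\subsection*{The Coxeter element}
Let $\Omega$ be the set of points $(u,y)$ with $u$ real and larger than the modulus of every root of $\Delta(\cdot,y)$. It is contractible and stable under $\RR_{>0}$. We use $\Omega$ as the base point of $\Bh$ and fix a lift $\widetilde\Omega\subset E$. A large positive circle in $D_y$ defines an element $\delta\in\Bh$ independent of $y$. Taking $y=0$ shows that $\delta^h=\tau$. The \emph{Coxeter element} is $c=\bar\delta$.

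Let $\varepsilon_0\in\widetilde\Omega$ lie above $(1,0)$, and let $v_0\in V^\circ$ be its projection. The loop $\delta$ lifts to the path $e^{2\pi it/h}\varepsilon_0$ with $0\leq t\leq1$. Thus $c$ fixes $v_0$ and has order $h$.

\subsection*{Labels}
A \emph{basis at} $y$ is a geometric basis $(\gamma_1,\ldots,\gamma_r)$ of $\pi_1(D_y)$. It consists of positive loops about the distinct roots, with disjoint tails, whose product is the large circle. Its \emph{label} is its image in $\Bh^r$. Let $\HH$ be the set of labels of bases at generic points. We will see that $\HH$ embeds in $W^N$. The generic points form a connected set, so $\HH$ is a single orbit under the \emph{Hurwitz moves}
$$
(\ldots,a,b,\ldots)\longmapsto(\ldots,b,b^{-1}ab,\ldots)
$$
and their inverses.

Fix $y\neq0$ and a basis at $y$. Let $u_1,\ldots,u_r$ be the roots, with multiplicities $m_1,\ldots,m_r$. Choose small discs $K_j$ about the $u_j$ and a much smaller ball $Y_0$ about $y$, and put $U_j=K_j\times Y_0$. For generic $y'\in Y_0$, we obtain a basis at $y'$ by replacing each $\gamma_j$ with a geometric basis of $K_j\cap D_{y'}$ along the same tail. We call this a \emph{refinement}. Its label consists of $r$ consecutive \emph{clusters}, of lengths $m_1,\ldots,m_r$.

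We use the Zariski--van Kampen theorem in the following form. For $U=M$ or $U=U_j$, the group $\pi_1(U^\circ)$ is the quotient of the free fundamental group of a generic fiber by the relations $\beta(\gamma)=\gamma$, where $\beta$ runs over the braid monodromy.

It follows that the $j$-th cluster generates the local group at $p_j=(u_j,y)$ along the tail of $\gamma_j$, and that this group is $\pi_1(U_j^\circ)$. Indeed, take $U_j'\subset O'\subset U_j\subset O$, with $O,O'$ standard and $U_j'$ of the same shape as $U_j$. On fundamental groups of discriminant complements, $U_j'\to U_j$ is onto and $O'\to O$ is bijective. Hence $O'\to U_j$ is bijective. Let $L_j$ be the flat of this local group.

\begin{lemma}\label{clusters}
For $y\neq0$, we have $m_j=\codim L_j$ for all $j$, and $r\geq2$. The image of $\gamma_j$ in $W$ has fixed set $L_j$, and the determinant of its linear part depends only on $L_j$.
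\end{lemma}

\begin{proof}
The clusters generate $\Bh$, so the groups $W_{L_j}$ generate $W$. As $W$ is irreducible, the normal spaces of the $L_j$ span $V$. They are not independent, since $W$ fixes no point. With~\eqref{mult}, this gives
$$
N\leq\sum\codim L_j\leq\sum\mult_{p_j}\Delta\leq\sum m_j=N.
$$
So $m_j=\mult_{p_j}\Delta=\codim L_j\leq n$, and $r\geq2$. The $j$-th cluster maps to $m_j$ reflections generating a group of rank $m_j$. Their roots are thus independent, and their product has fixed set $L_j$.

Let $\Delta_e$ be the factor of $\Delta$ coming from mirrors of order $e$. Since $m_j=\mult_{p_j}\Delta$, the order of $\Delta_e(\cdot,y)$ at $u_j$ is exactly $\mult_{p_j}\Delta_e$, which depends only on $W_{L_j}$. This is the number of entries of the cluster that encircle $\Delta_e=0$. The determinant of such an entry depends only on $e$.
\end{proof}

In particular $\LL^{-1}(0)=\{0\}$. Being weighted homogeneous, $\LL$ is a finite surjective map of degree $N!\,h^N/(w_0\cdots w_n)$.

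\begin{remark}
The lemma shows that every $W_L$ is generated by $\codim L$ reflections. The finite groups $G_{12}$ and $G_{31}$ need one more, so the split groups $[G_{12}]$ and $[G_{31}]$ do not have minimal discriminant.
\end{remark}

\begin{lemma}\label{rigid}
Suppose $y,y'\neq0$ and $\LL(y)=\LL(y')$. If the labels at $y$ and $y'$ of one basis have the same image in $W^r$, then $y=y'$.
\end{lemma}

\begin{proof}
Take the branches of $\widetilde F_y$ and $\widetilde F_{y'}$ that start in $\widetilde\Omega$. They have the same monodromy, so $F_y-F_{y'}$ has unitary monodromy and is constant by Lemma~\ref{liouville}. The constant is parallel to every $L_j$ by Lemma~\ref{clusters}, so it is zero. Hence $\widetilde F_{y'}=\lambda\widetilde F_y$ for a holomorphic function $\lambda\colon D_y\to\CC^*$. Comparing $u$-coordinates gives $\lambda^h=1$, so $\lambda$ is constant. As $u\to+\infty$, both $u^{-1/h}\widetilde F_y(u)$ and $u^{-1/h}\widetilde F_{y'}(u)$ tend to $\varepsilon_0$ within $\widetilde\Omega$. So $\lambda=1$ and $y=y'$.
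\end{proof}

\begin{lemma}\label{realize}
Cut a tuple in $\HH$ into consecutive parts of lengths $m_1,\ldots,m_r$, with $r\geq2$. Choose a multiset in $\CC$ with sum zero and these multiplicities, and a geometric basis of its complement in the corresponding order. Then this multiset is $\LL(y)$ for some $y$ such that the tuple is the label of refinements of this basis at points arbitrarily near $y$.
\end{lemma}

\begin{proof}
The tuple is the label of a basis at a generic point, which we may take over the complement of the branch locus of $\LL$. The space of sets of $N$ points with sum zero, equipped with a geometric basis, is connected. So we can move the roots, keeping them distinct, along a path that converges to the chosen multiset and eventually carries the basis to a refinement of the chosen one. We may assume that the path avoids the branch locus before its endpoint. It then lifts to $Y$, and the label is constant along the lift. The lift converges because $\LL$ is finite.
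\end{proof}

\subsection*{Blocks}
A \emph{block} is a string of consecutive entries, possibly empty, of a tuple in $\HH$. Hurwitz moves can carry a block unchanged to either end of the tuple.

\begin{lemma}\label{transitive}
Two blocks of the same length whose products have the same image in $W$ are Hurwitz equivalent. Moreover, $|\HH|=N!\,h^N/(w_0\cdots w_n)$.
\end{lemma}

\begin{proof}
We may assume that the length $k$ satisfies $0<k<N$, and that both blocks begin their tuples. Apply Lemma~\ref{realize} to both tuples, with parts of lengths $k$ and $N-k$, and with the same multiset and basis. By Lemma~\ref{rigid} we reach the same point $y$. The generic points of $Y_0$ form a connected set, and the geometric bases of a punctured disc form one Hurwitz orbit. So the first clusters of any two refinements are Hurwitz equivalent.

With $r=N$, the same two lemmas give a bijection between $\HH$ and a general fiber of $\LL$.
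\end{proof}

The case $k=1$ shows that the entries of tuples in $\HH$ are determined by their images in $W$.

\section{The lattice property}\label{latticesection}

\subsection*{Noncrossing elements}
Let $P\subset\Bh$ be the finite set of products of blocks. By Lemma~\ref{transitive}, the blocks with product $x$ form one Hurwitz orbit $\HH_x$, of length $\ell(x)$. Hence a block in a tuple of $\HH$ may be replaced by any other block with the same product. The elements with $\ell(x)=1$ are the \emph{atoms}.

We say that the product $x\cdot x'$ is \emph{defined} if some tuple contains a block of $\HH_x$ immediately followed by a block of $\HH_{x'}$. By replacement of blocks, $(x\cdot x')\cdot x''$ is defined exactly when $x\cdot(x'\cdot x'')$ is. Write $x\leq z$ if some block of $\HH_z$ contains a block of $\HH_x$. Since blocks can be moved, this is equivalent to $z=x\cdot x'$ for some $x'$, and also to $z=x''\cdot x$ for some $x''$. Put $P_z=\{x:x\leq z\}$, so that $P_\delta=P$.

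The interval from $x$ to $z$ is isomorphic to $P_{x^{-1}z}$. Conjugation by $z$ preserves $\HH_z$, so it is an automorphism of the poset $P_z$. Let $B_z\subset\Bh$ be the subgroup generated by $P_z$; thus $B_\delta=\Bh$. For $z\neq\delta$, let $L_z$ be the fixed set of $\bar z$. By Lemmas~\ref{clusters} and~\ref{realize}, it is a flat of codimension $\ell(z)$, and for $z\neq1$ the group $B_z$ is a local group with flat $L_z$.

Let $B_z^+$ be the monoid generated by the atoms of $P_z$, subject to the relations $ab=ba'$, where $a,b$ are consecutive in a block of $\HH_z$ and $a'=b^{-1}ab$. Since each $\HH_x$ is a Hurwitz orbit, this is also the monoid generated by $P_z$ subject to the products that are defined and lie in $P_z$.

\begin{lemma}\label{presentation}
The group with the same presentation as $B_z^+$ is $B_z$.
\end{lemma}

\begin{proof}
Call this group $\Gamma$; it maps onto $B_z$. We may assume $z\neq1$. Then $B_z=\pi_1(U^\circ)$, with $U=M$ or $U=U_j$. Fix a geometric basis of a generic fiber of $U$, with label $t\in\HH_z$, and map the free group on this basis to $\Gamma$ by $t$. The defining relations say that Hurwitz moves on blocks of $\HH_z$ have the same result in $\Gamma$ as in $B_z$. Hence the free group maps onto $\Gamma$, and a braid that fixes $t$ in $B_z$ also fixes it in $\Gamma$. So the Zariski--van Kampen relations hold in $\Gamma$, and $\Gamma\to B_z$ is an isomorphism.
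\end{proof}

\subsection*{Garside monoids}
We use the standard criterion of Garside theory, see~\cite[Corollary~5.25]{DDM} and~\cite{Foundations}. Consider a finite set with an associative and cancellative partial product, a unit, and an additive length vanishing only at the unit. Suppose that every element is both a left and a right divisor of some element $z$, and that left divisibility is a lattice order. Then the monoid defined by the partial product is a Garside monoid with Garside element $z$. The given set embeds as its set of \emph{simple} elements, the divisors of $z$. A product of two simple elements is simple exactly when it was defined.

So if $P_z$ is a lattice, then $B_z^+$ is a Garside monoid with group of fractions $B_z$. Setting $g\leq g'$ when $g^{-1}g'\in B_z^+$ extends the order of $P_z$ to a lattice order on $B_z$. This order is preserved by left multiplication, and by right multiplication by $z$. Every element lies between two powers of $z$. We write $a^g=g^{-1}ag$.

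The next lemma is modeled on the preservation of supports under conjugation used to study parabolic subgroups in~\cite{CGGW,GM}.

\begin{lemma}\label{conjugate}
Suppose $P_z$ is a lattice. Let $a\neq b$ be atoms of $P_z$, and let $g\in B_z$ be such that $a^g,b^g\in B_z^+$. Then $\ell(a^g\vee b^g)=\ell(a\vee b)$.
\end{lemma}

\begin{proof}
The elements $g$ in question are those with $g\leq ag$ and $g\leq bg$. They form a set that contains the powers of $z$ and is closed under meets. Conjugation by $z$ does not change the length of a join, so we may assume $g\in B_z^+$. Put $g_j=g\wedge z^j$. Then $g_0=1$, $g_j=g$ for large $j$, and $g_j\leq g_{j+1}\leq g_jz$. Thus we may assume that $g$ is a simple element $s$.

Put $a'=a^s$ and $b'=b^s$; these are atoms. From $as=sa'$ we get $s\leq a\vee s\leq as$. So either $a\leq s$, or $as=a\vee s$ is simple. The same holds for $b$.

First, suppose $a,b\leq s$. The claim holds because conjugation by $s$ is an automorphism of $P_s$.

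Second, suppose $as$ and $bs$ are simple. Then $a,b\leq t$, where $t=zs^{-1}$. Conjugation by $s=t^{-1}z$ is an automorphism of $P_t$ followed by an automorphism of $P_z$, and the claim holds again.

Third, suppose $a\leq s$ and $bs$ is simple. Then $ba$ is simple, so $\ell(a\vee b)=2$. Also $a'\in P_s$, so $a'$ is a right divisor of $s$. Hence $a'b'$ is a right divisor of $sb'=bs$. It is therefore simple, and $\ell(a'\vee b')=2$.
\end{proof}

\begin{lemma}\label{proper}
Suppose $z\neq\delta$ and $P_z$ is a lattice. If two distinct atoms $a,b$ of $P_z$ lie in $gB_xg^{-1}$ for some $x<z$ and $g\in B_z$, then $a\vee b\neq z$.
\end{lemma}

\begin{proof}
For $s,t\in P_x$, the element $s^{-1}(s\vee t)$ lies in $P_x$. Joins of positive words are computed by iterating this operation, so the submonoid generated by $P_x$ is closed under joins. Left multiplication by a large power of $x$ carries any element of $B_x$ into this submonoid. Hence $B_x$ and the coset $gB_x$ are closed under joins in $B_z$.

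Choose $m$ with $g\leq z^m$. Only finitely many elements lie between $g$ and $z^m$, so there is a greatest element $g'$ of $gB_x$ below $z^m$. Now $a^{-1}g'\in gB_x$ and $a^{-1}g'\leq a^{-1}z^m\leq z^m$. Thus $a^{-1}g'\leq g'$, which says that $a^{g'}\in B_z^+$. The same holds for $b$.

The atoms $a^{g'}$ and $b^{g'}$ lie in $B_x$, and so does their join. The image of this join in $W$ fixes $L_x$ pointwise, whereas $\bar z$ does not. So the join is not $z$, and Lemma~\ref{conjugate} gives $\ell(a\vee b)<\ell(z)$.
\end{proof}

\subsection*{Comparing two joins}
We now forget mirrors.

\begin{lemma}\label{sameflat}
Let $e,f\in P\setminus\{\delta\}$, and suppose $P_f$ is a lattice. Let $a,b$ be distinct atoms below both $e$ and $f$ whose join in $P_f$ is $f$. Then $L_e\subset L_f$.
\end{lemma}

\begin{proof}
Suppose not. Let $L$ be the intersection of the mirrors that contain both $L_e$ and $L_f$. Then $L$ strictly contains $L_f$. Put $\rho=\rho_{L_f}$, which maps $B_f$ isomorphically onto $B(W_{L_f})$.

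Let $L^\circ$ be the set of points of $L$ at which every mirror of $W_{L_f}$ through the point contains $L$. Take a small ball about a point of $L^\circ$, and a path $\eta$ in $V^\circ_{L_f}$ from the base point to this ball. These define a subgroup $Q$ of $B(W_{L_f})$. Its elements follow $\eta$, move inside the ball to the end of $w\eta$ for some $w\in W_L$, and return along $w\eta$. Since $L^\circ$ is connected, all subgroups obtained in this way are conjugate.

The elements $a$ and $b$ lie in $B_e$, which is the local group along some path ending near a point $v$ with $L(v)=L_e$. This point lies in $L^\circ$. The reflections $\bar a$ and $\bar b$ fix both $L_e$ and $L_f$, so they lie in $W_L$. Hence $\rho(a)$ and $\rho(b)$ lie in the subgroup $Q$ defined by $v$ and this path.

On the other hand, write $B_f=\pi_1(U^\circ)$ with $U=K\times Y_0$ as in Section~\ref{coxeter}. As $L_f$ lies in the closure of $L^\circ$, some point $(u',y')\in U$ comes from a point of $L^\circ$ close to the point of $L_f$ that defines $B_f$. Choose a geometric basis of $K\cap D_{y'}$ starting with a loop about $u'$, and refine it. The result is a geometric basis of a generic fiber of $U$, so its label lies in $\HH_f$. By Lemma~\ref{clusters}, its first cluster has length $\codim L<\ell(f)$. Let $x<f$ be the product of this cluster. Then $B_x$ is a local group at $(u',y')$ along a path inside $U^\circ$, so $\rho(B_x)$ is conjugate to $Q$.

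Therefore $a$ and $b$ lie in one $B_f$-conjugate of $B_x$. This contradicts Lemma~\ref{proper}.
\end{proof}

The next lemma is an affine version of a result of Brady and Watt~\cite{BW}.

\begin{lemma}\label{wall}
The only fixed point of $c$ is $v_0$. If $e,f\in P\setminus\{\delta\}$ and $L_e=L_f$, then $e=f$.
\end{lemma}

\begin{proof}
Let $W$ act on the $N$-dimensional space $T$ of affine functions on $V$. For a reflection $s$, the image of $s-1$ is spanned by an equation of its mirror. The $N$ equations attached to a tuple in $\HH$ form a basis of $T$, since their linear parts span the dual of $V$ and they have no common zero. So a function fixed by $c$ is fixed by each reflection of the tuple, and is constant. This proves the first claim.

Put $L=L_e=L_f$ and $k=\codim L$; we may assume $k>0$. Let $I\subset T$ be the $k$-dimensional space of functions vanishing on $L$, and put
$$
S=\{\phi\in T:(c-1)\phi\in I\}.
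$$
Every function in $(c-1)T$ vanishes at $v_0$, and $v_0\notin L$. So $(c-1)S$ has dimension at most $k-1$, and $\dim S\leq k$.

Write $\delta=e\cdot e'$. The flat $L_{e'}$ has codimension $N-k$, so the functions fixed by $\bar e'$ form a space of dimension $k$. For such a function, $c\phi=\bar e\phi$, so $\phi\in S$. This space therefore equals $S$, and $\bar e$ agrees with $c$ on $S$. The same holds for $\bar f$.

Both $\bar e$ and $\bar f$ act trivially on $T^{W_L}$, which has dimension $N-k$. The intersection $S\cap T^{W_L}$ is fixed by $c$, so it has dimension at most $1$. Hence $\bar f^{-1}\bar e$ fixes a hyperplane of $T$ pointwise. It lies in the finite group $W_L$ and has determinant $1$ by Lemma~\ref{clusters}. So $\bar e=\bar f$, and $e=f$ by Lemma~\ref{transitive}.
\end{proof}

\begin{prop}\label{lattice}
The poset $P$ is a lattice.
\end{prop}

\begin{proof}
We show that $P_z$ is a lattice by induction on $\ell(z)$. A finite bounded poset is a lattice if any two elements covering a common element $x$ have a join~\cite[Lemma~2.1]{BEZ}. For $x\neq1$ this holds by induction, applied to $P_{x^{-1}z}$. It remains to show that two distinct atoms $a,b$ have only one minimal upper bound in $P_z$.

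This is clear if $z$ is their only upper bound. Otherwise, let $e,f<z$ be minimal upper bounds. By induction $P_e$ and $P_f$ are lattices, in which $a$ and $b$ have joins $e$ and $f$, respectively. Applying Lemma~\ref{sameflat} twice gives $L_e=L_f$, and Lemma~\ref{wall} gives $e=f$.
\end{proof}

\section{The braid theorem}\label{braidtheorem}

With Proposition~\ref{list}, the next theorem gives Theorem~\ref{main}. Note that $h\geq2$ in every row of Table~\ref{table}.

\begin{theorem}\label{general}
Let $W$ be an irreducible crystallographic reflection group on\/ $\CC^n$, with $n\geq2$, that has minimal discriminant. Then $\Bh$ is the group of fractions of the Garside monoid $B_\delta^+$, whose lattice of simple elements is $P$, and
$$
B(W)=\Bh/\langle\delta^h\rangle.
$$
Apart from the inequality $h\geq2$, statements \textup{(1)--(4)} of Theorem~\ref{main} hold for $W$, with $h$ the largest weight of\/ $V/W$.
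\end{theorem}

\begin{proof}
By Lemma~\ref{transitive}, we may identify $\HH$ with a finite Hurwitz orbit in $W^N$, and the atoms with reflections. Statement~(1) was proved in Section~\ref{coxeter} and Lemma~\ref{wall}. Statement~(2) and the description of $\Bh$ follow from Proposition~\ref{lattice} and Lemma~\ref{presentation}.

The presentation of $B(W)$ follows from~\eqref{central}, since $\tau=\delta^h$. The kernel $\pi_1(V^\circ)$ of $B(W)\to W$ is normally generated by small loops about the mirrors. Every component of $\{\Delta=0\}$ meets each line $\CC\times\{y\}$. So each of these loops is conjugate to $a^{\operatorname{ord}(\bar a)}$ for some atom $a$. This proves~(3).

Garside groups are torsion-free and biautomatic~\cite{Dehornoy,Foundations}. The quotient of a biautomatic group by a central subgroup is biautomatic~\cite{Mosher}, and biautomatic groups have solvable word and conjugacy problems~\cite{GS}. The image of $\delta$ in $B(W)$ has order $h$. Finally, the preimage in $\Bh$ of a finite subgroup of $B(W)$ is torsion-free and virtually cyclic, hence cyclic. This proves~(4).
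\end{proof}

\begin{remark}\label{examples}
We return to the examples of the introduction. For $[G_{12}]^*$, the curve $\Delta=0$ has four singular points, all in the smooth locus of $\PP(1,3,8)$, see~\cite[Section~2]{KRR}. By Lemmas~\ref{rigid} and~\ref{realize}, the elements of $P$ of length $2$ correspond to the points $y$ with a prescribed double root and simple root. Each singular point gives $h=8$ such $y$. So there are $32$ elements of length $2$, and $x\mapsto x^{-1}\delta$ shows that there are $32$ atoms.

By Lemma~\ref{bundle}, the stabilizer in $W$ of a point of $V^\circ$ is isomorphic to the stabilizer in $\CC^*$ of a corresponding point of $M$. For $[G(r,r,3)]$, only the largest weight is divisible by $r$. So an element of order $r$ that fixes a point of $V^\circ$ fixes a point above $o$, and it generates a conjugate of $\langle c\rangle$.
\end{remark}

\end{document}
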